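# When Are LIML and CUE Actually LATE? A Sharp Threshold for Causal Interpretation and Efficiency in Overidentified IV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limited-information maximum likelihood (LIML), continuously updated GMM (CUE), and the weak-instrument tests built on them are widely held to lose their causal meaning under heterogeneous treatment effects. We find the threshold at which they do. Let $a$ and $b$ be the smallest and largest local average treatment effects (LATEs). In designs where fixed-weight GMM weights the LATEs nonnegatively, the LIML and CUE estimands lie in $[a,b]$ if the residuals $Y-aD$ and $Y-bD$ are positively correlated. If the correlation is negative, they can approach any value outside $[a,b]$. The correlation is positive unless the LATEs span four residual standard deviations. It is also positive whenever the outcome is binary and the LATEs share a sign. The same correlation governs inference in the Gaussian benchmark. We give a necessary and sufficient condition for the unmodified score test to keep its finite-sample level as a test that no LATE exceeds a given value, with any number of arbitrarily weak instruments. With many weak instruments, we derive and attain the power bound over all tests of that hypothesis. It equals the constant-effects bound up to the threshold and is strictly lower beyond it.

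## 1 Introduction

An analyst with many weak instruments receives two conflicting recommendations. The constant-effects literature recommends LIML or CUE, together with the score or conditional likelihood ratio (CLR) test. The treatment-effects literature warns that these estimands can leave the convex hull of the LATEs (Kolesár, 2013). It recommends keeping the two-stage least squares (2SLS) estimand and estimating it by a less precise jackknife.

The warning rests on real examples. Ding and Yap (2026) give a design with LATEs of $0$ and $2$ in which the 2SLS estimand is $0.6$, the CUE estimand is $-3.02$, and the LIML estimand is $-17.76$. Yet in the Tennessee STAR experiment, where homogeneity is firmly rejected, Chow and Kasahara (2026) obtain $0.224$ from 2SLS and an unremarkable $0.176$ from CUE.

This contrast raises three questions. When do LIML and CUE estimate a convex average of LATEs? When do the standard weak-instrument tests support causal conclusions? How much power must any procedure give up to remain valid under heterogeneity? One quantity answers all three: the correlation between the residuals $Y-aD$ and $Y-bD$, where $Y$ is the outcome, $D$ is the binary treatment, and $a$ and $b$ are the extreme LATEs.

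The first answer is a dichotomy. If the correlation is positive, continuous updating keeps the estimand in $[a,b]$ (Theorem 2). If it is negative, the estimand can approach any value outside $[a,b]$ (Theorem 3). A negative correlation requires the LATEs to straddle the least-squares coefficient and to span more than four residual standard deviations (Corollary 4). With a binary outcome and LATEs of one sign it cannot occur, so LIML and CUE never reverse the sign (Corollary 9).

The second answer is an exact finite-sample result. With $L$ Gaussian instruments of any strength, the one-sided score test with critical value $z$ is valid for the hypothesis that all LATEs lie in $[a,b]$ if and only if the cotangent of the angle between the two residuals is at least $z/(2\mathbb E\chi_L)$ (Theorem 6). The usual 95 percent score set therefore contains a convex average of LATEs with at least its nominal probability whenever the LATEs span at most $1.94$ residual standard deviations. This allowance rises to four as $L$ grows. Proposition 7 gives an asymptotic counterpart for the CLR test, and Proposition 10 covers heteroskedastic multi-site designs.

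The third answer concerns every test. With many weak instruments, robustness to heterogeneity costs no power when the correlation is nonnegative, and costs an explicit amount when it is negative (Theorem 8). The variance factor moves continuously from that of LIML to that of the jackknife.

The results on estimands build on the literature that interprets IV estimands as averages of subgroup effects (Imbens and Angrist, 1994; Mogstad, Torgovitsky and Walters, 2021; Blandhol et al., 2022). The closest paper is Kolesár (2013). He derives the LIML estimand under heterogeneity, shows that it depends on the reduced-form covariance, and shows that it can leave the convex hull. Andrews (2019) studies the geometry of such estimands. Chow and Kasahara (2026) characterize the weights of GMM with a parameter-free weighting matrix, and place CUE outside that class because of a variance-score remainder. We supply a sharp condition for a causal interpretation, and show that under it the remainder can be absorbed into positive weights. The argument draws on the view of LIML as orthogonal regression (Anderson, 1976). Its Perron–Frobenius step has relatives in errors-in-variables bounds (Klepper and Leamer, 1984).

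A second literature treats weak instruments and heterogeneity together. Vestre (2026) shows that the tests of Kleibergen (2002) and Moreira (2003) are invalid for the 2SLS estimand. He, Yap (2025), and Ding and Yap (2026) construct new tests for that estimand or its jackknife analog. We keep the standard tests and change the hypothesis, an idea that Caughey et al. (2023) use for randomization tests. Our guarantee is weaker than coverage of a prespecified average, but it is what a conclusion about the sign of the effects requires. Kleibergen and Zhan (2025) give a robust test for the CUE estimand, and Theorem 2 says when that target is causal. One-sided tests under constant effects are studied by Mills, Moreira and Vilela (2014).

A third literature derives many-instrument efficiency bounds under constant effects (Andrews and Stock, 2007; Chioda and Jansson, 2009). Without that restriction, Kolesár (2018) and Yap (2025) obtain optimality results for the 2SLS estimand within particular classes of procedures. Our bound covers all tests and every degree of heterogeneity. Its proof looks for the null distribution closest to the alternative, as in Armstrong and Kolesár (2018).

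Section 2 gives the framework and Section 3 the results on estimands. Section 4 treats inference and Section 5 efficiency. Section 6 specializes to two common designs, and Section 7 concludes. Proofs are in the Appendix.

## 2 Framework

### 2.1 Setup and compliance types

We observe an outcome $Y$, a treatment $D\in\{0,1\}$, and finitely supported instruments $Z$ and covariates $X$. A value of $X$ is a *stratum* and a value of $(X,Z)$ is a *cell*. A *compliance type* $t$ consists of a stratum and a response function $z\mapsto t(z)\in\{0,1\}$. Let $\mathcal T$ be the set of types that the model allows. Type $t$ has probability $\theta_t$ and average effect $\mathrm{LATE}_t=\mathbb E[Y(1)-Y(0)\mid t]$.

**Assumption 1 (Validity).** $(Y(0),Y(1),D(\cdot))$ is independent of $Z$ given $X$. The data satisfy $D=D(Z)$ and $Y=Y(D)$, and the potential outcomes have finite second moments.

**Assumption 2 (Relevance).** The instrument vector $H=H(X,Z)\in\mathbb R^L$ satisfies $\mathbb E[H\mid X]=0$, $\Sigma\equiv\mathbb E[HH']\succ0$, and $\gamma\equiv\mathbb E[HD]\neq0$.

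### 2.2 Moment conditions and nonnegative weights

For a type $t$ in stratum $x$, let $\gamma_t=\mathbb E[H\,t(Z)\mid X=x]$. Assumptions 1 and 2 give

$$g(\beta)\equiv\mathbb E[H(Y-\beta D)]=\sum_t\theta_t(\mathrm{LATE}_t-\beta)\gamma_t. \tag{1}$$

The *LATE range* $[\beta_-,\beta_+]$ is the convex hull of the $\mathrm{LATE}_t$ with $\theta_t\gamma_t\ne0$.

GMM with a fixed weighting matrix $W\succ0$ gives type $t$ the weight $\theta_t\gamma_t'W\gamma/\gamma'W\gamma$. Since $\gamma=\sum_s\theta_s\gamma_s$, these weights are nonnegative for every distribution of types exactly when the following condition holds.

**Definition 1.** $W$ is *LATE-preserving* if $\gamma_s'W\gamma_t\ge0$ for all $s,t\in\mathcal T$.

Call a design *ordered* if the types within each stratum are nested and $H$ spans all functions of $(X,Z)$ with conditional mean zero given $X$. The ordering may be unknown and may differ across strata. Judge designs under Imbens–Angrist monotonicity, multi-site experiments, and a monotone instrument fully interacted with covariates are all ordered.

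**Lemma 1 (LATE-preserving weights).**

(a) *In an ordered design, $(\mathbb E[w(X,Z)HH'])^{-1}$ is LATE-preserving for every positive function $w$.*

(b) *With no covariates, independent binary instruments, $H=Z-\mathbb EZ$, and coordinatewise monotone types, every diagonal $W\succ0$ is LATE-preserving.*

The lemma restates familiar facts about fixed weights (Imbens and Angrist, 1994; Chen, Chen and Lewis, 2020; Chow and Kasahara, 2026). Some condition of this kind is needed, since 2SLS itself can otherwise have negative weights.

### 2.3 LIML and CUE

**Definition 2.** Let $\Omega(\beta,\beta')$ be a symmetric $L\times L$ matrix that is symmetric in $(\beta,\beta')$ and affine in each argument, with $\Omega(\beta,\beta)\succ0$ for all $\beta$. A *continuously updated estimand* is a minimizer over $\mathbb R$ of

$$Q(\beta)=g(\beta)'\,\Omega(\beta,\beta)^{-1}g(\beta).$$

Let $e_Y$ and $e_D$ be the residuals from projecting $Y$ and $D$ on $H$ and the stratum indicators, and put $e(\beta)=e_Y-\beta e_D$. LIML and CUE correspond to

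$$\Omega^{\mathrm{LIML}}(\beta,\beta')=\mathbb E[e(\beta)e(\beta')]\,\Sigma,\qquad \Omega^{\mathrm{CUE}}(\beta,\beta')=\mathbb E[e(\beta)e(\beta')HH'].$$

Two other versions of CUE are in use, and they differ under heterogeneity. The *demeaned CUE* of Chow and Kasahara (2026) replaces $e(\beta)$ by $Y-\beta D-\mathbb E[Y-\beta D\mid X]$. It also satisfies Definition 2. The *joint CUE* applies the criterion of Hansen, Heaton and Yaron (1996) to $\beta$ and stratum intercepts $k_x$ together. In an ordered design it minimizes

$$\sum_{c}\mathbb P(c)\,\frac{n_c^2}{\operatorname{Var}(Y-\beta D\mid c)+n_c^2},\qquad n_c=\mathbb E[Y-\beta D-k_X\mid c], \tag{2}$$

where $c$ runs over cells.

## 3 The continuously updated estimand

### 3.1 The threshold

**Theorem 2 (Continuous updating preserves the LATE range).** *Maintain Assumptions 1 and 2, and let $[a,b]$, with $a<b$, contain the LATE range. Suppose that $\Omega(\beta,\beta)^{-1}$ is LATE-preserving for every $\beta\in[a,b]$, and that*

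$$\Omega(a,b)\succ0. \tag{3}$$

*Then $Q$ attains its infimum over $\mathbb R$, and every minimizer lies in $[a,b]$.*

The CUE criterion can have many local minima, so the proof is global. It maps each $\beta$ outside $[a,b]$ to a point inside at which the suitably scaled moments are no larger and their variance is strictly larger.

Write $C(\beta,\beta')=\mathbb E[e(\beta)e(\beta')]$. For LIML, condition (3) is $C(a,b)>0$. The next result shows that this sign is the exact dividing line.

**Theorem 3 (Sharpness).** *Let $V\succ0$ be a $2\times2$ matrix with $V_{22}\le1/4$, and put $C(\beta,\beta')=(1,-\beta)V(1,-\beta')'$. Suppose that $a<b$ and $C(a,b)<0$. For every $\beta^\dagger\notin[a,b]$ there is a sequence of ordered designs with $L=2$ in which*

(a) *the LATE range is $[a,b]$;*

(b) *the covariance matrix of $(Y,D)$ in every cell converges to $V$; and*

(c) *the LIML estimand and all three CUE estimands converge to $\beta^\dagger$.*

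### 3.2 The threshold in standard deviations

Let $\beta^\circ$ be the least-squares coefficient of $e_Y$ on $e_D$, let $\sigma^2$ be the residual variance of that regression, and let $v=\mathbb Ee_D^2\le1/4$. Then

$$C(a,b)=\sigma^2-v\,(b-\beta^\circ)(\beta^\circ-a). \tag{4}$$

In an ordered design, define $\beta_c^\circ$, $\sigma_c^2$ and $v_c$ in the same way within cell $c$. Thus $\beta^\circ_c$ is the treated-minus-untreated difference in means, and $\sigma_c^2$ is the outcome variance within treatment arms. We assume that $\sigma>0$ and $\sigma_c>0$.

**Corollary 4 (Four standard deviations).**

(a) *If $\Sigma^{-1}$ is LATE-preserving, the LIML estimand lies in the LATE range whenever*

$$v\,(\beta_+-\beta^\circ)(\beta^\circ-\beta_-)<\sigma^2. \tag{5}$$

*This holds if $\beta^\circ\notin(\beta_-,\beta_+)$ or if $\beta_+-\beta_-<4\sigma$.*

(b) *In an ordered design, the CUE and joint CUE estimands lie in the LATE range if (5) holds with $(\beta_c^\circ,\sigma_c,v_c)$ in every cell. In particular, $\beta_+-\beta_-<4\min_c\sigma_c$ suffices. For the demeaned CUE, $\beta_+-\beta_-<2\min_c\sigma_c$ suffices.*

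(c) *The constant 4 cannot be increased in (a) or (b).*

Part (a) applies to every design in which 2SLS is guaranteed to have nonnegative weights. Neither (a) nor (b) assumes homoskedasticity.

### 3.3 The implied weights

**Proposition 5 (Explicit nonnegative weights).**

(a) *Under the conditions of Corollary 4(a), the LIML estimand $\bar\beta$ equals $\sum_t\psi_t\mathrm{LATE}_t$, where the weights sum to one and*

$$\psi_t\propto\theta_t\sum_s\theta_s\,C(\bar\beta,\mathrm{LATE}_s)\,\gamma_s'\Sigma^{-1}\gamma_t\ \ge0.$$

(b) *Suppose that $\Omega$ is diagonal and every entry $\gamma^{(\ell)}$ of $\gamma$ is nonzero. Let $\mathrm{Wald}_\ell=\mathbb E[H_\ell Y]/\gamma^{(\ell)}$. If (3) holds on an interval containing all the $\mathrm{Wald}_\ell$, then every continuously updated estimand $\bar\beta$ equals $\sum_\ell\lambda_\ell\mathrm{Wald}_\ell$, where the shares sum to one and*

$$\lambda_\ell\propto\frac{(\gamma^{(\ell)})^2}{\Omega_{\ell\ell}(\bar\beta,\bar\beta)}\cdot\frac{\Omega_{\ell\ell}(\bar\beta,\mathrm{Wald}_\ell)}{\Omega_{\ell\ell}(\bar\beta,\bar\beta)}\ >0.$$

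The first factor in (b) is the Wald share of Chow and Kasahara (2026). The second factor absorbs their variance-score remainder.

## 4 Inference with weak instruments

### 4.1 The Gaussian benchmark

We observe normalized reduced-form and first-stage estimates $\hat\rho,\hat\pi\in\mathbb R^L$, with $L\ge2$. The rows $(\hat\rho_\ell,\hat\pi_\ell)$ are independent and normal, with means $(\rho_\ell,\pi_\ell)$ and known covariance $V\succ0$. This is the homoskedastic weak-instrument limit of Staiger and Stock (1997), with $\rho-\beta\pi=\sqrt n\,\Sigma^{-1/2}g(\beta)$.

If $\Sigma^{-1}$ is LATE-preserving and all LATEs lie in $[a,b]$, then (1) implies

$$\mathcal H(a,b):\qquad(\rho-a\pi)'(\rho-b\pi)\le0.$$

This is the hypothesis that no LATE exceeds $b$, with $a$ a maintained lower bound. We allow $a=-\infty$, in which case it reads $\pi'(\rho-b\pi)\le0$.

Define $C$ from $V$ as in Theorem 3, and let $c_b=V_{12}-bV_{22}$. The statistics of Moreira (2003) are

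$$S=\frac{\hat\rho-b\hat\pi}{\sqrt{C(b,b)}},\qquad T=\frac{C(b,b)\hat\pi-c_b(\hat\rho-b\hat\pi)}{\sqrt{C(b,b)\det V}}.$$

They are independent, with distributions $N(\mu_S,I)$ and $N(\mu_T,I)$. Put

$$\kappa(a,b)=\frac{C(a,b)}{(b-a)\sqrt{\det V}},\qquad \kappa(-\infty,b)=\frac{\varrho_b}{\sqrt{1-\varrho_b^2}},$$

where $\varrho_b$ is the correlation between $e(b)$ and $e_D$. The number $\kappa(a,b)$ is the cotangent of the angle between $e(a)$ and $e(b)$. It falls as the interval widens, and $\kappa(-\infty,b)$ is its limit as $a\to-\infty$.

Substituting the definitions gives

$$(\rho-a\pi)'(\rho-b\pi)=(b-a)\sqrt{\det V}\,\mu_S'\mu_T+C(a,b)\|\mu_S\|^2.$$

Hence $\mathcal H(a,b)$ is equivalent to

$$\mu_S'\mu_T\le-\kappa(a,b)\,\|\mu_S\|^2. \tag{6}$$

To translate $\kappa$ into standard deviations, let $y=(b-a)\sqrt v/\sigma$. Equation (4) and $\det V=\sigma^2v$ give $\kappa(a,b)\ge1/y-y/4$. Since $v\le1/4$, for any $k\ge0$,

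$$b-a\le4\sigma\big(\sqrt{1+k^2}-k\big)\quad\Longrightarrow\quad\kappa(a,b)\ge k. \tag{7}$$

### 4.2 The score test

Fix $\alpha\in(0,1)$ and $z=\Phi^{-1}(1-\alpha/2)$. The signed score statistic of Kleibergen (2002) is $u(b)=S'T/\|T\|$. Let $\bar r_L$ be the mean of the $\chi_L$ distribution.

**Theorem 6 (Exact validity of the score test).**

(a) *The inequality $\mathbb P(u(b)>z)\le\alpha/2$ holds throughout $\mathcal H(a,b)$ if and only if*

$$\kappa(a,b)\ge\frac{z}{2\bar r_L}. \tag{8}$$

(b) *If $a$ is finite and both $\mathcal H(a,b)$ and (8) hold, then the score set $\{\beta:|u(\beta)|\le z\}$ meets $[a,b]$ with probability at least $1-\alpha$.*

When $[a,b]$ is the LATE range, part (b) says that the score set contains a convex average of LATEs. By (7), the following widths suffice at $\alpha=0.05$.

| $L$ | 2 | 5 | 10 | 30 | 80 | $\to\infty$ |
|---|---|---|---|---|---|---|
| $(\beta_+-\beta_-)/\sigma$ | 1.94 | 2.56 | 2.92 | 3.34 | 3.58 | $\to4$ |

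Part (a) also has content with no bound on heterogeneity. For $a=-\infty$, condition (8) involves only $V$, $b$ and $L$, so it can be checked. It holds for all large $L$ whenever $\beta^\circ>b$.

### 4.3 The CLR test

Let $\Lambda=\|\mu_S\|^2+\|\mu_T\|^2$. This measure of instrument strength does not depend on $b$.

**Proposition 7 (CLR confidence sets).** *Consider a sequence of models satisfying $\mathcal H(a,b)$, with $a$ finite, $\kappa(a,b)\ge\kappa>0$ for a fixed $\kappa$, and $L+\Lambda\to\infty$. Suppose that either*

(i) *$\Lambda/\sqrt L\to\infty$, or*

(ii) *$\kappa\ge\sqrt\pi\,\phi(\Phi^{-1}(1-\alpha))/(2\alpha)$.*

*Then the probability that the nominal $1-\alpha$ CLR set meets $[a,b]$ has lower limit at least $1-\alpha$.*

Condition (i) is the usual requirement for consistency of LIML. Condition (ii) allows arbitrarily weak instruments. At $\alpha=0.05$ it holds if $\kappa\ge1.83$, and hence whenever $b-a\le\sigma$.

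## 5 The efficiency cost of heterogeneity

Fix $V$, $b$, and $a\in[-\infty,b)$, and write $\kappa=\kappa(a,b)$. Suppose that each row of the benchmark is a site with its own effect and a first stage of unknown sign. The null set is

$$\mathcal N_L=\{(\rho,\pi):\rho_\ell=\tau_\ell\pi_\ell\text{ for some real }\tau_\ell\in[a,b],\ \ell=1,\dots,L\}\subset\mathcal H(a,b).$$

For $\Delta>0$, the alternative set is

$$\mathcal A_L=\{(\rho,\pi):\|\mu_T\|^2=\lambda_L,\ \mu_S=(\Delta\sqrt L/\lambda_L)\,\mu_T\}.$$

We take $\lambda_L/\sqrt L\to\infty$ and $\lambda_L/L\to0$, so the instruments are individually weak but jointly informative. Then $\mathcal A_L$ describes a constant effect slightly above $b$.

For real $k$, define

$$t_k=\frac{S'T+k(S'S-L)}{\big(\|T+2kS\|^2+\|S\|^2-(1+2k^2)L\big)^{1/2}},$$

and set $t_k=0$ if the expression under the root is not positive.

**Theorem 8 (Power bound and attainment).** *Let $\kappa_-=\min(\kappa,0)$.*

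(a) *Every sequence of tests $\varphi_L$ with $\limsup_L\sup_{\mathcal N_L}\mathbb E\varphi_L\le\alpha/2$ satisfies*

$$\limsup_L\ \inf_{\mathcal A_L}\mathbb E\varphi_L\le\Phi\!\left(\frac{\Delta}{\sqrt{1+2\kappa_-^2}}-z\right).$$

(b) *For each $k\le\kappa$, the test that rejects when $t_k>z$ has asymptotic level $\alpha/2$, uniformly over $\mathcal H(a,b)$. Its power on $\mathcal A_L$ converges to $\Phi(\Delta/\sqrt{1+2k^2}-z)$. Hence $k=\kappa_-$ attains the bound.*

(c) *If $\kappa>0$, the ordinary score test is valid for all large $L$ and attains the bound.*

For $\kappa\ge0$ the bound is $\Phi(\Delta-z)$, the constant-effects bound. Robustness to heterogeneity is therefore free up to the threshold of Theorems 2 and 3, and costly for every procedure beyond it.

The choice $k=\kappa(-\infty,b)$ makes the numerator of $t_k$ proportional to $\hat\pi'(\hat\rho-b\hat\pi)-Lc_b$. This is the Gaussian analog of the jackknife score in Yap (2025), and its variance factor is $(1+\varrho_b^2)/(1-\varrho_b^2)$. With unrestricted heterogeneity, that test is optimal for our hypothesis when $\beta^\circ\le b$. When $\beta^\circ>b$, the ordinary score test is asymptotically valid and strictly more powerful.

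## 6 Applications

### 6.1 Leniency designs with a binary outcome

Many judge and examiner studies use a binary outcome, such as reoffending or employment. For these outcomes no bound on the spread of same-signed effects is needed.

**Corollary 9 (Binary outcomes).** *Suppose that $Y$ is binary and is not a function of $D$ in any cell. Suppose that the LATEs are all nonnegative or all nonpositive. If $\Sigma^{-1}$ is LATE-preserving, the LIML estimand lies in the LATE range. In an ordered design, so do the CUE and joint CUE estimands.*

These estimands are therefore weakly causal in the sense of Blandhol et al. (2022): they preserve any sign that all the LATEs share.

### 6.2 Multi-site experiments

With one binary instrument per site, $\Omega$ is diagonal and Proposition 5(b) applies. For scale, the school-level STAR estimates in Chow and Kasahara (2026) span $1.83$ test-score standard deviations, sampling noise included. In the counterexample of Ding and Yap (2026), the two LATEs differ by $25$ standard deviations of the untreated outcome.

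Sites usually have different variances. Let row $\ell$ of the benchmark have its own covariance $V_\ell$, and define $S_\ell$, $T_\ell$, $C_\ell$ and $\kappa_\ell=\kappa_\ell(a,b)$ from it. Put

$$d_\ell=\frac{\sqrt{\det V_\ell}}{C_\ell(b,b)},\qquad N=\Big(\sum_\ell d_\ell^2T_\ell^2\Big)^{1/2}.$$

The CUE score statistic of Kleibergen (2005) is then $u=\sum_\ell d_\ell S_\ell T_\ell/N$.

**Proposition 10 (Heteroskedastic sites).** *Suppose that every site effect lies in $[a,b]$ and every $\kappa_\ell>0$. Let $h=\phi(z)/\Phi(-z)$. Then*

$$\mathbb P\Big(u>z\ \text{ and }\ N\ge\max_\ell\frac{h\,d_\ell}{2\kappa_\ell}\Big)\le\frac\alpha2.$$

The added condition is observable. If the $d_\ell$ are comparable and the $\kappa_\ell$ are bounded away from zero, it holds with probability tending to one as $L$ grows, even with irrelevant instruments.

## 7 Conclusion

When are LIML and CUE actually LATE? In a design that supports a causal reading of fixed-weight GMM, they are whenever the residuals at the two extreme LATEs are positively correlated. Past that threshold the guarantee fails. With many weak instruments, the same threshold marks the point at which heterogeneity starts to cost power for every test.

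For practice, a rejection of the overidentifying restrictions is not by itself a reason to abandon LIML, CUE, or the score test. The question is whether complier effects could differ by several standard deviations of the outcome. A researcher who wants one prespecified average should still estimate it directly.

The results on estimands allow arbitrary error distributions. The results on inference are proved in Gaussian models with known covariance. We have not established finite-sample validity of the CLR set, or validity of the score test under general non-diagonal heteroskedasticity.

## Appendix: Proofs

### A.1 Proof of Lemma 1

(a) For a type $t$ in stratum $x$, let $f_t=\mathbf 1\{X=x\}t(Z)$. Give functions of $(X,Z)$ the inner product $\langle f,f'\rangle=\mathbb E[wff']$, and let $\Pi$ be the projection on the span of $H$. We have $\mathbb P(X=x)\gamma_t=\langle H,f_t/w\rangle$. So $\gamma_s'W\gamma_t$ is a positive multiple of $\langle\Pi(f_s/w),\Pi(f_t/w)\rangle$.

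The orthogonal complement of the span of $H$ consists of the functions $k(X)/w$. Hence $\Pi(f/w)=(f-\bar f)/w$, where $\bar f$ is the $1/w$-weighted mean of $f$ given $X$. The inner product is therefore $\mathbb E[(f_s-\bar f_s)(f_t-\bar f_t)/w]$. This is zero for types in different strata. Within a stratum it is a positive multiple of the covariance of two nested events, which is nonnegative.

(b) Independence and monotonicity make every entry of every $\gamma_t$ nonnegative. ∎

### A.2 Proof of Theorem 2

For any LATE-preserving $W$, equation (1) gives

$$g(a)'Wg(b)=\sum_{s,t}\theta_s\theta_t(\mathrm{LATE}_s-a)(\mathrm{LATE}_t-b)\,\gamma_s'W\gamma_t\le0. \tag{A.1}$$

Fix $\beta\notin[a,b]$. Then $g(\beta)\ne0$. Otherwise $\beta$ would be the GMM estimand for such a $W$, and that estimand lies in $[a,b]$.

Write $\beta=\zeta a+(1-\zeta)b$, so that $\zeta(1-\zeta)<0$. Put $p=|\zeta|$, $q=|1-\zeta|$, and

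$$\beta^*=\frac{pa+qb}{p+q}\in(a,b).$$

Define

$$g_\pm=p\,g(a)\pm q\,g(b),\qquad \Omega_\pm=p^2\Omega(a,a)+q^2\Omega(b,b)\pm2pq\,\Omega(a,b).$$

Since $g$ is affine, $g(\beta)=\pm g_-$ and $(p+q)g(\beta^*)=g_+$. Likewise $\Omega(\beta,\beta)=\Omega_-$ and $(p+q)^2\Omega(\beta^*,\beta^*)=\Omega_+$. Thus $\Omega_+^{-1}$ is LATE-preserving, and (3) gives $\Omega_+\succ\Omega_-\succ0$. By (A.1),

$$Q(\beta^*)=g_+'\Omega_+^{-1}g_+\le g_-'\Omega_+^{-1}g_-<g_-'\Omega_-^{-1}g_-=Q(\beta).$$

Since $Q$ is continuous on $[a,b]$, the theorem follows. ∎

### A.3 Proof of Theorem 3

*The designs.* Choose $p\in(0,1)$ with $p(1-p)=V_{22}$. Let $\beta^\circ=V_{12}/V_{22}$ and $\sigma^2=\det V/V_{22}$. Take two equally likely strata and a fair binary instrument.

In stratum $j$, a share $p$ are always-takers, with $Y(1)\sim N(\beta^\circ,\sigma^2)$. A share $\varepsilon\sqrt{\xi_j}$ are compliers, where $\xi_j>0$ is chosen below. The rest are never-takers, with $Y(0)\sim N(0,\sigma^2)$. Compliers have $Y(0)=0$, with $Y(1)=b$ in stratum 1 and $Y(1)=a$ in stratum 2. Then (a) holds, and (b) holds as $\varepsilon\to0$.

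*The limiting criterion.* Each criterion, divided by $\varepsilon^2$, converges uniformly on $\mathbb R$ to a positive multiple of

$$Q_0(\beta)=\frac{\xi_1(b-\beta)^2+\xi_2(a-\beta)^2}{C(\beta,\beta)}.$$

For the criteria in Definition 2, this holds because each residual second moment, divided by $C(\beta,\beta)$, converges to one uniformly in $\beta$. For (2), the optimal intercept lies between the two cell means. So $n_c^2=O(\varepsilon^2)C(\beta,\beta)$ uniformly, and the same limit results.

*The minimizer.* Write $\beta=\zeta a+(1-\zeta)b$ and $y=(\zeta,\zeta-1)'$. Then

$$Q_0(\beta)=(b-a)^2\,\frac{\xi_1y_1^2+\xi_2y_2^2}{y'Ay},\qquad A=\begin{pmatrix}C(a,a)&-C(a,b)\\-C(a,b)&C(b,b)\end{pmatrix}.$$

All entries of $A$ are positive. The vector $y^\dagger$ corresponding to $\beta^\dagger$ has two nonzero entries of the same sign. Set $\xi_j=(Ay^\dagger)_j/y_j^\dagger>0$.

Up to sign, $y^\dagger$ is now a positive eigenvector of the positive matrix $\operatorname{diag}(\xi)^{-1}A$. By the Perron–Frobenius theorem, it belongs to the largest eigenvalue, which is simple. Hence $\beta^\dagger$ is the unique minimizer of $Q_0$ on the compact set $\mathbb R\cup\{\infty\}$. Uniform convergence gives (c). ∎

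### A.4 Proof of Corollary 4

If $\beta_-=\beta_+$, each criterion vanishes at that value and nowhere else. Otherwise put $[a,b]=[\beta_-,\beta_+]$.

Part (a) follows from Theorem 2, equation (4), and $(b-\beta^\circ)(\beta^\circ-a)\le(b-a)^2/4$. Part (c) follows from Theorem 3 with $v=1/4$ and $\beta^\circ=(a+b)/2$.

For (b), let $C_c(\beta,\beta')=\operatorname{Cov}(Y-\beta D,Y-\beta'D\mid c)$. In an ordered design, $\Omega^{\mathrm{CUE}}(\beta,\beta')=\mathbb E[C_c(\beta,\beta')HH']$. Since $C_c(\beta,\beta)>0$ and $C_c(a,b)>0$, Lemma 1(a) and Theorem 2 apply.

For the demeaned CUE, write $\tilde e$ and $\tilde D$ for the demeaned residual and treatment. Then

$$\tilde e(a)\tilde e(b)=\tilde e\big(\tfrac{a+b}2\big)^2-\tfrac14(b-a)^2\tilde D^2.$$

Since $\tilde D^2\le1$, its mean in cell $c$ is at least $\sigma_c^2-(b-a)^2/4>0$. The same argument then applies.

For the joint CUE, order the instrument values in a stratum so that every type is nondecreasing. Then $m_a(z)=\mathbb E[Y-aD\mid x,z]$ is nondecreasing and $m_b(z)=\mathbb E[Y-bD\mid x,z]$ is nonincreasing. Join the points $(m_a(z),m_b(z))$ in order by line segments, and extend both ends by rays of slope $-1$. Every point $(k_a,k_b)$ of this curve satisfies

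$$(m_a(z)-k_a)(m_b(z)-k_b)\le0\quad\text{for all }z.$$

Take $\beta\notin[a,b]$ with any intercepts, and define $p,q,\beta^*$ as in A.2. Along the curve, $pk_a-qk_b$ takes every real value. So we can choose the point in each stratum to make

$$|n_c|=|p(m_a-k_a)-q(m_b-k_b)|.$$

Give $\beta^*$ the intercept $(pk_a+qk_b)/(p+q)$. The resulting means $n_c^*$ satisfy $(p+q)|n_c^*|\le|n_c|$. The variances satisfy $(p+q)^2C_c(\beta^*,\beta^*)>C_c(\beta,\beta)$. Every term of (2) therefore weakly falls, and falls strictly where $n_c\ne0$. Some $n_c$ is nonzero because $g(\beta)\ne0$.

A minimizer exists because each intercept can be confined to the range of its stratum's cell means. ∎

### A.5 Proof of Proposition 5

(a) The function $C$ is symmetric and affine in each argument. Differentiating $Q$ and using (1) therefore gives

$$Q'(\beta)=-\frac{2}{C(\beta,\beta)^2}\sum_{s,t}\theta_s\theta_t\,\gamma_s'\Sigma^{-1}\gamma_t\;C(\beta,\mathrm{LATE}_s)\,(\mathrm{LATE}_t-\beta).$$

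Also, $C$ is positive at the corners of $[\beta_-,\beta_+]^2$, and hence on the whole square. Since $\bar\beta$ lies in the LATE range, the stated weights are nonnegative. Their sum is positive because of the terms with $s=t$. Now set $Q'(\bar\beta)=0$.

(b) Here $g_\ell(\beta)=\gamma^{(\ell)}(\mathrm{Wald}_\ell-\beta)$. The argument in A.2, with coordinates in place of types, puts $\bar\beta$ in the interval. The derivative of the $\ell$th term of $Q$ is

$$-2(\gamma^{(\ell)})^2(\mathrm{Wald}_\ell-\beta)\,\frac{\Omega_{\ell\ell}(\beta,\mathrm{Wald}_\ell)}{\Omega_{\ell\ell}(\beta,\beta)^2}.$$

Conclude as in (a). ∎

### A.6 Proof of Theorem 6

*Step 1: if $r\sim\chi_L$ and $c\ge0$, then $\mathbb E\sinh\{c(r-\bar r_L)\}\ge0$.*

Let $f$ be the density of $r$, and put $\delta(y)=f(\bar r_L+y)-f(\bar r_L-y)$. For $0\le y<\bar r_L$,

$$\log\frac{f(\bar r_L+y)}{f(\bar r_L-y)}=(L-1)\log\frac{\bar r_L+y}{\bar r_L-y}-2\bar r_Ly.$$

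This function is convex and vanishes at zero. For $y\ge\bar r_L$ we have $\delta(y)>0$. The definition of $\bar r_L$ gives $\int_0^\infty y\,\delta(y)\,dy=0$. Hence there is $y_0>0$ with $\delta\le0$ on $(0,y_0)$ and $\delta\ge0$ beyond it. Since $\sinh(cy)/y$ is nondecreasing,

$$\int_0^\infty\sinh(cy)\,\delta(y)\,dy=\int_0^\infty\Big[\frac{\sinh(cy)}y-\frac{\sinh(cy_0)}{y_0}\Big]y\,\delta(y)\,dy\ge0.$$

*Step 2: an exact formula.*

Let $m=\|\mu_S\|$ and $\kappa=\kappa(a,b)$. If $m=0$, then $u(b)$ is standard normal. Otherwise rotate coordinates so that $\mu_S=(-m,0,\dots,0)'$ and $\mu_T=(t_0,\nu,0,\dots,0)'$. Condition (6) becomes $t_0\ge\kappa m$.

Write $T=r\omega$ with $r=\|T\|$. Given $T$, we have $u(b)\sim N(-m\omega_1,1)$. So $F=\mathbb P(u(b)>z)$ satisfies

$$\frac\alpha2-F=\phi(z)\,\mathbb E\int_0^m\omega_1\exp\!\big(-zy\omega_1-y^2\omega_1^2/2\big)\,dy.$$

Change measure to $T\sim N(0,I)$, with expectation $\mathbb E_0$. The likelihood ratio is $\exp\{t_0r\omega_1+\nu r\omega_2-(t_0^2+\nu^2)/2\}$. Under the new measure, $r\sim\chi_L$ is independent of the uniform direction $\omega$. Averaging over the signs of $\omega_1$ and $\omega_2$, and writing $x=|\omega_1|$, gives

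$$\frac\alpha2-F=\phi(z)\,e^{-(t_0^2+\nu^2)/2}\;\mathbb E_0\big[x\cosh(\nu r\omega_2)\,I(r,x)\big], \tag{A.2}$$

where

$$I(r,x)=\int_0^m\sinh\{x(t_0r-zy)\}\,e^{-x^2y^2/2}\,dy.$$

*Step 3: sufficiency.*

Assume (8), and fix $\omega$ with $x>0$. Both $\cosh(\nu r\omega_2)$ and $I(r,x)$ are nondecreasing in $r$. By Chebyshev's association inequality, it suffices to show that $\mathbb E_rI(r,x)\ge0$.

Both $J(y)=\mathbb E_r\sinh\{x(t_0r-zy)\}$ and $e^{-x^2y^2/2}$ are decreasing in $y$. By the same inequality, it suffices to show that $\int_0^mJ(y)\,dy\ge0$. Integrating gives

$$\int_0^mJ(y)\,dy=\frac{2\sinh(xzm/2)}{xz}\;\mathbb E_r\sinh\{x(t_0r-zm/2)\}.$$

Condition (8) gives $zm/2\le t_0\bar r_L$. The last expectation is therefore at least $\mathbb E_r\sinh\{xt_0(r-\bar r_L)\}$, which is nonnegative by Step 1.

*Step 4: necessity.*

Take $\nu=0$ and $t_0=\kappa m$, and let $m\to0$. Dominated convergence in (A.2), with $\mathbb E_0x^2=1/L$, gives

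$$\frac\alpha2-F=\frac{\phi(z)\,m^2}{L}\Big(\kappa\bar r_L-\frac z2\Big)+o(m^2).$$

If (8) fails, this is negative for small $m$. This proves (a).

*Step 5: part (b).*

Almost surely $\hat\rho$ and $\hat\pi$ are linearly independent, so $u(\cdot)$ is continuous. If the score set misses $[a,b]$, then either $u>z$ throughout $[a,b]$ or $u<-z$ throughout. In particular, $u(b)>z$ or $u(a)<-z$. The first event has probability at most $\alpha/2$ by (a). So does the second, by (a) applied to $-Y$. ∎

### A.7 Proof of Proposition 7

*Reduction to one endpoint.* The CLR statistic is $\|S(\beta)\|^2-\inf_{\beta'}\|S(\beta')\|^2$. The function $\|S(\beta)\|^2$ is a ratio of quadratic forms, so almost surely its only local minimum on $\mathbb R\cup\{\infty\}$ is global. Its derivative is $-2\sqrt{\det V}\,S'T/C(\beta,\beta)$.

If the CLR set misses $[a,b]$, the minimum of $\|S(\beta)\|^2$ over $[a,b]$ is therefore at an endpoint. So either $b$ is rejected with $u(b)\ge0$, or $a$ is rejected with $u(a)\le0$. Call the first event $E$. By symmetry it suffices to show that $\limsup\mathbb P(E)\le\alpha/2$.

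*The conditional distribution.* Let $u=u(b)$, $q=\|T\|^2$ and $R=\|S\|^2-u^2$, and let $c=c(q)>0$ be the conditional critical value. The test rejects when the largest eigenvalue of the Gram matrix of $(S,T)$ exceeds $q+c$. Evaluating the characteristic polynomial at $q+c$ shows that this is the event

$$u^2+\frac{c}{c+q}R>c. \tag{A.3}$$

Let $m=\|\mu_S\|$ and $m_1=\mu_S'T/\|T\|$. Given $T$, the variables $u\sim N(m_1,1)$ and $R\sim\chi^2_{L-1}(m^2-m_1^2)$ are independent.

Let $\lambda=\|\mu_T\|^2$ and $M=L+\lambda$. By (6), $m^2\le\lambda/\kappa^2$, so $\lambda$ and $\Lambda$ have the same order and $M\to\infty$. Pass to a subsequence on which $m^2/\sqrt M\to x\in[0,\infty]$ and $\lambda/\sqrt L$ is either bounded or divergent.

We have $q=M+O_p(\sqrt M)$ and $\mu_S'T\le-\kappa m^2+mO_p(1)$. If $x=\infty$, then $m_1\to-\infty$ in probability and $\mathbb P(E)\to0$. Otherwise $m_1\le-\kappa x+o_p(1)$, and there are two cases.

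*Case 1: $\lambda/\sqrt L\to\infty$.* Rewrite (A.3) as

$$u^2>\vartheta\cdot\frac{c+q-R}{c+q-L},\qquad\vartheta=\frac{c(c+q-L)}{c+q}.$$

Here $R-L=O_p(\sqrt M)$, $q-L=\lambda(1+o_p(1))$, and $\sqrt M/\lambda\to0$. So the fraction multiplying $\vartheta$ converges to one in probability. The same is true when $\mu_S=0$, where the conditional rejection probability is exactly $\alpha$. This forces $\vartheta\to z^2$ in probability. Since $m_1\le o_p(1)$, we obtain $\limsup\mathbb P(E)\le\Phi(-z)=\alpha/2$.

*Case 2: $\lambda=O(\sqrt L)$.* Then $L\to\infty$, $M/L\to1$, and (ii) holds. Replacing the mean of $u$ by $\min(m_1,0)$ changes probabilities by $o(1)$.

A unit-variance normal variable with nonpositive mean, conditioned to be positive, is stochastically smaller than $|N(0,1)|$. Hence $\mathbb P(E\mid T)$ is at most $\Phi(-\kappa x)$ times the probability of (A.3) with a standard normal $u$, plus $o_p(1)$.

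The latter probability is the power of a level-$\alpha$ randomized test based on $R$. By the monotone likelihood ratio of the noncentral chi-square family, it is at most the power of the upper-tail test at noncentrality $m^2$. With $z'=\Phi^{-1}(1-\alpha)$, it follows that

$$\limsup\mathbb P(E)\le\Phi(-\kappa x)\,\Phi(x/\sqrt2-z').$$

The right side is log-concave in $x$ and equals $\alpha/2$ at zero. Its logarithmic derivative there is $-\kappa\sqrt{2/\pi}+\phi(z')/(\alpha\sqrt2)$, which is nonpositive by (ii). So it is at most $\alpha/2$ for all $x\ge0$. ∎

### A.8 Proof of Theorem 8

*Part (a).* We construct one prior on the alternative and one on the null, and apply the Neyman–Pearson lemma. Put

$$\varepsilon^2=\frac{\lambda_L}L,\qquad\eta=\frac{\Delta\sqrt L}{\lambda_L},\qquad x=\frac{-2\kappa_-\Delta}{1+2\kappa_-^2}\ge0,\qquad p=\frac{x\sqrt L}{\lambda_L}.$$

Then $\varepsilon,\eta,p\to0$, with $\eta\varepsilon^2=\Delta/\sqrt L$ and $p\varepsilon^2=x/\sqrt L$.

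Under both priors the rows of $(\mu_S,\mu_T)$ are independent, with fair random signs.

- Under the alternative prior, each row is $\pm\varepsilon(\eta,1)$. This prior is supported on $\mathcal A_L$.
- Under the null prior, each row is $\pm\varepsilon(-1,\kappa)$ with probability $p$ and $\pm\varepsilon'(0,1)$ otherwise. Here $\varepsilon'$ solves $(1-p)\varepsilon'^2+p\kappa^2\varepsilon^2=\varepsilon^2$.

The two kinds of null rows are sites with effects $a$ and $b$, so the null prior is supported on $\mathcal N_L$. If $a=-\infty$, it is supported on the closure of $\mathcal N_L$. That suffices, because rejection probabilities are continuous in the mean.

Let $f_1$ and $f_0$ be the marginal densities of one row $(y_1,y_2)$ under the two priors, relative to $N(0,I_2)$. With $H_i$ the probabilists' Hermite polynomials,

$$f_1-f_0=\sum_{i,j}\frac{\delta_{ij}}{i!\,j!}H_i(y_1)H_j(y_2),$$

where $\delta_{ij}$ is the difference between the $(i,j)$ moments of the two priors. The differences of odd total degree vanish. Those of degree two are

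$$\delta_{02}=0,\qquad\sqrt L\,\delta_{11}=\Delta+\kappa x,\qquad\sqrt L\,\delta_{20}=\eta\Delta-x.$$

Since $\varepsilon'/\varepsilon=1+O(p)$, there are constants $B_0$ and $B$ such that, for $i+j\ge4$,

$$|\delta_{ij}|\le B_0^{i+j}(\eta+p)\,\varepsilon^{i+j}\le B^{i+j}\varepsilon^{i+j-2}/\sqrt L.$$

These terms contribute $O(\varepsilon^4)$ to the squared $L^2$ norm of $\sqrt L(f_1-f_0)$. Hence, in $L^2(N(0,I_2))$,

$$\sqrt L\,(f_1-f_0)\to G=(\Delta+\kappa x)\,y_1y_2-\frac x2(y_1^2-1).$$

The limit has squared norm

$$d^2=(\Delta+\kappa x)^2+\frac{x^2}2=\frac{\Delta^2}{1+2\kappa_-^2}.$$

The density $f_0$ is a mixture of functions $e^{-\|\mu\|^2/2}\cosh(\mu'y)$ with $\|\mu\|=O(\varepsilon)$. So $f_0\ge1/2$ for large $L$, and $f_0\to1$ pointwise. Put $G_L=\sqrt L(f_1-f_0)/f_0$. It follows that $G_L^2f_0\to G^2$ in $L^1(N(0,I_2))$.

Under $f_0$, therefore, $G_L$ has mean zero, has variance tending to $d^2$, and satisfies Lindeberg's condition. A second-order expansion of the logarithm shows that the log likelihood ratio $\sum_\ell\log\{1+G_L(S_\ell,T_\ell)/\sqrt L\}$ converges to $N(-d^2/2,d^2)$ under the null prior. The Neyman–Pearson lemma and Le Cam's third lemma then bound the limiting average power under the alternative prior by $\Phi(d-z)$. The infimum over $\mathcal A_L$ is no larger.

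*Part (b).* The numerator of $t_k$ has mean $\mu_S'\mu_T+k\|\mu_S\|^2$. By (6), this is nonpositive on $\mathcal H(a,b)$ when $k\le\kappa$. Its variance is

$$s^2=(1+2k^2)L+\|\mu_T+2k\mu_S\|^2+\|\mu_S\|^2.$$

Diagonalizing the form $y_1y_2+ky_1^2$ writes the numerator as a constant plus a fixed linear combination of two independent noncentral $\chi_L^2$ variables. After standardization it is therefore asymptotically normal, uniformly in the means.

The expression under the root in $t_k$ has mean $s^2\ge L$ and variance $O(s^2)$. Its ratio to $s^2$ thus converges to one in probability, uniformly. This proves the claim about level.

On $\mathcal A_L$, the mean of the numerator is $\Delta\sqrt L(1+o(1))$ and $s^2=(1+2k^2)L(1+o(1))$. This gives the stated power.

*Part (c).* Since $\bar r_L\to\infty$, condition (8) holds for large $L$. On $\mathcal A_L$, the conditional mean of $u(b)$ is $\eta\,\mu_T'T/\|T\|$, which converges to $\Delta$ in probability. ∎

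### A.9 Proof of Corollary 9

Replacing $Y$ by $1-Y$ if necessary, assume that the LATE range lies in $[0,1]$. Conditional on any cell or stratum,

$$\operatorname{Cov}(Y,Y-D)=\operatorname{Var}(Y)\,\big\{1-\mathbb E[D\mid Y=1]+\mathbb E[D\mid Y=0]\big\}>0,$$

because $Y$ is neither constant nor equal to $D$. Thus $C_c(0,1)>0$ in every cell. For LIML, (A.1) gives

$$C(0,1)=\mathbb E\operatorname{Cov}(Y,Y-D\mid X)-g(0)'\Sigma^{-1}g(1)>0.$$

The functions $C$ and $C_c$ are affine in each argument and positive at the corners of $[0,1]^2$. They are therefore positive at $(\beta_-,\beta_+)$, and Corollary 4 applies. ∎

### A.10 Proof of Proposition 10

Given $T$, we have $u\sim N(A,1)$ with $A=\sum_\ell d_\ell\mu_{S,\ell}T_\ell/N$. Log-concavity of $\Phi$ gives

$$\mathbb P(u>z\mid T)=\Phi(A-z)\le\frac\alpha2\,e^{hA}.$$

Condition on $|T_1|,\dots,|T_L|$, which fixes $N$. The signs of the $T_\ell$ are then independent, with probabilities proportional to $\exp(\pm\mu_{T,\ell}|T_\ell|)$. With $c_\ell=hd_\ell/N$,

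$$\mathbb E\big[e^{hA}\,\big|\,|T_1|,\dots,|T_L|\big]=\prod_\ell\frac{\cosh\{(\mu_{T,\ell}+c_\ell\mu_{S,\ell})|T_\ell|\}}{\cosh(\mu_{T,\ell}|T_\ell|)}.$$

When $N\ge\max_\ell hd_\ell/(2\kappa_\ell)$, we have $c_\ell\le2\kappa_\ell$ for every $\ell$. Applying (6) at each site gives

$$(\mu_{T,\ell}+c_\ell\mu_{S,\ell})^2-\mu_{T,\ell}^2\le c_\ell(c_\ell-2\kappa_\ell)\,\mu_{S,\ell}^2\le0.$$

Every factor in the product is therefore at most one. Taking expectations over this event completes the proof. ∎
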